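\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,enumerate,mathrsfs,amsmath,amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ent}{Ent}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\prob}[1]{\mathscr P(#1)}
\newcommand{\eps}{\varepsilon}
\newcommand{\CD}{\mathsf{CD}}

\begin{document}

\title{Optimal $L^\infty$ estimates in mass transportation}
\author{Claude}
\date{Autonomous unpublished manuscript}

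\begin{abstract}
Jylh\"a and Rajala proved that the cost of transporting a probability measure $\mu$ with compact and connected support to another measure $\nu$ on that support is bounded below by a positive function of $W_\infty(\mu,\nu)$. We give an exact formula for the largest such function, for every $\mu$ and every nondecreasing cost. We also compute explicitly the best bound that depends only on a lower bound for the measures of balls. It is attained for every value of $W_\infty(\mu,\nu)$.

Under nonnegative curvature, in particular on convex bodies, we show that a region of width $r$ separating two nonempty sets has at least the measure of the smallest ball of radius $r$. As a consequence we obtain the sharp constant, in terms of volume and diameter, in the inequality of Bouchitt\'e, Jimenez and Rajesh on convex domains.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu,\nu\in\prob X$ be Borel probability measures on a complete and separable metric space $(X,\sfd)$, and let $\Pi(\mu,\nu)$ be the set of transport plans between them. Throughout the paper $h\colon[0,\infty)\to[0,\infty)$ is a nondecreasing function with $h(0)=0$. The associated transport cost is
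\[
 C_h(\mu,\nu):=\inf_{\lambda\in\Pi(\mu,\nu)}\int h\circ\sfd\,\d\lambda .
\]
The normalization $h(0)=0$ is harmless, since adding a constant to $h$ adds the same constant to $C_h$. For $h(s)=s^p$, $p\ge1$, we have $C_h=W_p^p$. The limiting distance is
\[
 W_\infty(\mu,\nu):=\min_{\lambda\in\Pi(\mu,\nu)}\|\sfd\|_{L^\infty(\lambda)} .
\]
It dominates every $W_p$. We are interested in the best possible estimates in the opposite direction.

Bouchitt\'e, Jimenez and Rajesh \cite{BJR} proved such an estimate for bounded Lipschitz domains $\Omega\subset\R^d$. If $p>1$ and $\mu=f\mathcal L^d|_\Omega$ with $f\ge a>0$, then
\begin{equation}\label{eq:BJR}
 W_p^p(\mu,\nu)\ge C(p,d,\Omega)\,a\,W_\infty(\mu,\nu)^{p+d}\qquad\text{for all }\nu\in\prob{\overline\Omega}.
\end{equation}
Jylh\"a and Rajala \cite[Theorem 1.1]{JR} extended this to metric spaces and general costs. To state their result, write
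\[
 S:=\supp\mu,\qquad D:=\diam S,\qquad m(r):=\inf_{x\in S}\mu(B(x,r)),
\]
where balls are open and $m(0)=0$. They showed, for $h$ positive on $(0,\infty)$, that an inequality
\begin{equation}\label{eq:JR}
 C_h(\mu,\nu)\ge\omega(W_\infty(\mu,\nu))\qquad\text{for all }\nu\in\prob S
\end{equation}
holds with some nondecreasing $\omega$, positive on $(0,\infty)$, exactly when $S$ is compact and connected. Their function is $\omega(t)=\frac12m(t/17)h(t/17)$, and they observed that no admissible function exceeds $m(t)h(t)$. Recently De Pascale and Pinheiro \cite{DP} found counterparts of \eqref{eq:JR} for repulsive costs. De Pascale, Nenna and Pinheiro \cite{DNP} improved the constants in the argument of \cite{JR} and obtained a version with an additive error for discretized measures.

Our aim is to find the optimal $\omega$. For compact and connected $S$ and $0<t\le D$ define
\[
 \omega_\mu(t):=\inf\{C_h(\mu,\nu)\,:\,\nu\in\prob S,\ W_\infty(\mu,\nu)\ge t\}.
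\]
This is the largest nondecreasing function for which \eqref{eq:JR} holds. Let $\sfd_A:=\dist(\cdot,A)$, and let $\mathcal A_t$ be the family of nonempty compact sets $A\subset S$ with $\max_S\sfd_A\ge t$.

\begin{theorem}\label{thm:exact}
Let $\mu\in\prob X$ have compact and connected support, and let $0<t\le D$. Then
\begin{equation}\label{eq:exact}
 \omega_\mu(t)=\inf_{A\in\mathcal A_t}\int_{\{\sfd_A<t\}}h(\sfd_A)\,\d\mu .
\end{equation}
If $h$ is left-continuous, then the infimum is attained, and there is $\nu\in\prob S$ with $W_\infty(\mu,\nu)=t$ and $C_h(\mu,\nu)=\omega_\mu(t)$.
\end{theorem}

Thus the cheapest way to reach $W_\infty$ distance $t$ is to collapse the $t$-neighbourhood of a set onto that set. A version with no assumption on $S$, and with $\nu$ allowed to leave $S$, is given in Proposition \ref{prop:general}.

In practice one usually knows only a lower bound for $m$, so we next determine the best estimate that this information gives. For $u\ge0$ put
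\[
 M(u):=\sup\Big\{\sum_{i=1}^k m(r_i)\,:\,k\in\N,\ r_i\ge0,\ 2\sum_{i=1}^k r_i\le u\Big\},\qquad
 M^*(u):=\sup_{0\le r\le u}\big(m(r)+M(u-r)\big),
\]
and for $0\le s<t$ put
\[
 G_t(s):=\max\big\{M(t-s),\ M^*(t-s)+M^*(t)-1\big\}.
\]
We use the following convention for Stieltjes integrals. If $G$ is nonincreasing and right-continuous on $[0,t)$ with $G(t-)=0$, then $\sigma_G$ denotes the measure on $(0,t)$ with $\sigma_G((s,t))=G(s)$, and
\[
 \int_0^tG\,\d h:=\int h\,\d\sigma_G .
\]
For absolutely continuous $h$ this equals $\int_0^tG(s)h'(s)\,\d s$.

\begin{theorem}\label{thm:balls}
Let $\mu\in\prob X$ have compact and connected support, and let $0<t\le D$. If $\nu\in\prob S$ and $W_\infty(\mu,\nu)\ge t$, then every $\lambda\in\Pi(\mu,\nu)$ satisfies
\begin{equation}\label{eq:tails}
 \lambda(\{\sfd>s\})\ge G_t(s)\qquad\text{for all }0\le s<t,
\end{equation}
and hence
\begin{equation}\label{eq:balls}
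 C_h(\mu,\nu)\ge\int_0^tG_t\,\d h\ge\int_0^t m\Big(\frac{t-s}2\Big)\,\d h(s).
\end{equation}
If $t\le D/3$, then $G_t(s)=M(t-s)$.

The first inequality in \eqref{eq:balls} is optimal for every $m$, $t$ and $h$. More precisely, there exist $\tilde\mu,\tilde\nu\in\prob{[0,t]}$, independent of $h$, such that $\tilde\mu(B(x,r))\ge m(r)$ for all $x\in[0,t]$ and $r>0$, and
\[
 W_\infty(\tilde\mu,\tilde\nu)=t,\qquad C_h(\tilde\mu,\tilde\nu)=\int_0^tG_t\,\d h .
\]
\end{theorem}

Already the single choice $s=t/3$ in \eqref{eq:tails} shows that one can take $\omega(t)=m(t/3)h(t/3)$ in \eqref{eq:JR}. If $m(r)\ge cr^k$ for $r\le D/2$, where $k\ge1$, then \eqref{eq:balls} gives
\begin{equation}\label{eq:power}
 W_p^p(\mu,\nu)\ge 2^{-k}\beta_{p,k}\,c\,W_\infty(\mu,\nu)^{p+k},\qquad
 \beta_{p,k}:=\frac{\Gamma(p+1)\Gamma(k+1)}{\Gamma(p+k+1)} .
\end{equation}
The constant $2^{-k}\beta_{p,k}$ is sharp, see Example \ref{ex:power}. The corresponding constant in \cite{JR} is $\frac12 17^{-p-k}$.

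The proof in \cite{JR} reroutes a given plan along chains of cells. We use instead Strassen's theorem \cite{St}, which describes $W_\infty$ through enlargements of sets. This description is classical. See \cite{COPW} for a recent use of it, together with level sets of distance functions, in a matching problem. Here it reduces the question to estimating the measure of the shells $\{s<\sfd_A<t\}$.
\medskip

In general a shell of width $r$ is only known to contain a ball of radius $r/2$, and the extremal measures in Theorem \ref{thm:balls} have a bottleneck which makes this loss real. Our last theorem shows that nonnegative curvature removes the loss completely. The hypothesis, called condition (C) and stated in Definition \ref{def:C}, is convexity of the entropy along $W_\infty$-interpolations. It holds for log-concave densities on convex bodies, for closed Riemannian manifolds of nonnegative Ricci curvature and, more generally, for compact non-branching $\CD(0,N)$ spaces.

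\begin{theorem}\label{thm:curv}
Let $\mu\in\prob X$ have compact and connected support and satisfy condition {\rm(C)}. If $A_1,A_2\subset S$ are nonempty compact sets with $\dist(A_1,A_2)\ge r>0$, then
\begin{equation}\label{eq:sep}
 \mu\big(S\setminus(A_1\cup A_2)\big)\ge m(r).
\end{equation}
Consequently,
\begin{equation}\label{eq:curv}
 \omega_\mu(t)\ge\int_0^t m(t-s)\,\d h(s)\qquad\text{for all }0<t\le D .
\end{equation}
\end{theorem}

For the cost $h=\chi_{(0,\infty)}$, equality holds in \eqref{eq:curv} for every such $\mu$ and every $t$. On round spheres it holds for every $h$ and every $t$. See Proposition \ref{prop:equality}.

Inequality \eqref{eq:sep} says that the $r$-neighbourhood of a set is either the whole space or gains at least the measure $m(r)$. It is an analogue of the inequality of Kneser and Kemperman \cite{Kn,Ke} for compact connected groups, with curvature in place of symmetry. The idea of taking a smallest separating set and matching across it is familiar from graph connectivity and from Hamidoune's isoperimetric method \cite{Ha}. We combine it with McCann's displacement convexity \cite{Mc}. A related infinitesimal statement is the concavity of the isoperimetric profile of a convex domain \cite{SZ}.

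For convex domains we obtain the following sharp form of \eqref{eq:BJR}.

\begin{corollary}\label{cor:convex}
Let $\Omega\subset\R^d$ be a bounded convex domain, let $p\ge1$, and let $\mu=f\mathcal L^d|_\Omega\in\prob{\R^d}$ with $f\ge a>0$. Then
\begin{equation}\label{eq:convex}
 W_p^p(\mu,\nu)\ge\beta_{p,d}\,\frac{a\,|\Omega|}{(\diam\Omega)^d}\,W_\infty(\mu,\nu)^{p+d}\qquad\text{for all }\nu\in\prob{\overline\Omega}.
\end{equation}
For all $p$ and $d$ there are $\Omega$ and $\mu$ for which equality is attained at every value of $W_\infty(\mu,\nu)$ in $(0,\diam\Omega]$.

Moreover, for every bounded convex domain $\Omega$, the uniform probability measure $\mu_\Omega$ and the cost $h(s)=s^p$ satisfy
\begin{equation}\label{eq:asymp}
 \lim_{t\downarrow0}\frac{\omega_{\mu_\Omega}(t)}{t^{p+d}}=\frac{\beta_{p,d}}{|\Omega|}\,\min_{x\in\overline\Omega}|K_x\cap B(0,1)|,
\end{equation}
where $K_x:=\bigcup_{\kappa>0}\kappa(\Omega-x)$ is the tangent cone at $x$.
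\end{corollary}

For an arbitrary convex domain and large $t$ we do not identify the minimizing sets in \eqref{eq:exact}. In that range the exact value of $\omega_\mu(t)$ is given only by the variational formula.

Section \ref{sec:metric} treats general metric spaces and contains the proofs of Theorems \ref{thm:exact} and \ref{thm:balls}. Section \ref{sec:curv} is about nonnegative curvature. There we prove Theorem \ref{thm:curv} and Corollary \ref{cor:convex}.

\section{Comparison of transport costs in metric spaces}\label{sec:metric}

We begin with two lemmas that need no assumption on the support. The first is Strassen's theorem \cite[Theorem 11]{St} for the closed relation $\{\sfd\le r\}$.

\begin{lemma}\label{lma:strassen}
Let $\alpha,\beta$ be finite Borel measures on $X$ and let $r\ge0$. There is a measure concentrated on $\{\sfd\le r\}\subset X\times X$ with first marginal $\alpha$ and second marginal at most $\beta$ if and only if
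\[
 \alpha(F)\le\beta(\{\sfd_F\le r\})\qquad\text{for all nonempty compact }F\subset X.
\]
In particular, $W_\infty(\mu,\nu)>r$ if and only if $\nu(A)>\mu(\{\sfd_A\le r\})$ for some nonempty compact $A\subset\supp\nu$.
\end{lemma}

The theorem is usually stated for equal masses. To reduce to that case, add to $\alpha$ an isolated point of mass $\beta(X)-\alpha(X)$ which is related to every point of $X$.

We will also use an elementary fact about finite measures $\sigma,\sigma'$ on $[0,\infty)$:
\begin{equation}\label{eq:domination}
 \sigma((s,\infty))\ge\sigma'((s,\infty))\ \text{ for all }s\ge0\qquad\Longrightarrow\qquad\int h\,\d\sigma\ge\int h\,\d\sigma'.
\end{equation}
Indeed, each nonempty set $\{h>y\}$, $y\ge0$, is of the form $(s,\infty)$ with $s\ge 0$ or $[s,\infty)$ with $s>0$, and the latter is a decreasing intersection of sets of the former type.

\begin{lemma}\label{lma:tail}
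Let $A\subset X$ be nonempty and compact, let $t>0$, and let $I$ be $[0,t)$ or $[0,t]$. Suppose that $\nu(A)\ge\mu(\{\sfd_A\in I\})$. Then every $\lambda\in\Pi(\mu,\nu)$ satisfies
\[
 \lambda(\{\sfd>s\})\ge\mu(\{\sfd_A\in I,\ \sfd_A>s\})\qquad\text{for all }s\ge0,
\]
and consequently $C_h(\mu,\nu)\ge\int_{\{\sfd_A\in I\}}h(\sfd_A)\,\d\mu$.
\end{lemma}
\begin{proof}
For $s\ge t$ there is nothing to prove. For $s<t$ we have
\[
 \lambda(\{\sfd>s\})\ge\lambda(\{\sfd_A>s\}\times A)\ge\nu(A)-\mu(\{\sfd_A\le s\})\ge\mu(\{\sfd_A\in I,\ \sfd_A>s\}).
\]
The last claim follows from \eqref{eq:domination}.
\end{proof}

\subsection{The largest $W_\infty$ lower bound}

In this subsection and the next, $S$ is compact and connected, and sets defined through functions are understood as subsets of $S$. Recall that the nonempty compact subsets of $S$ form a compact space in the Hausdorff distance, and that $A_n\to A$ means that $\sfd_{A_n}\to\sfd_A$ uniformly.

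\begin{lemma}\label{lma:obstruction}
Let $\nu\in\prob S$ and $t>0$. Then $W_\infty(\mu,\nu)\ge t$ if and only if there is $A\in\mathcal A_t$ with $\nu(A)\ge\mu(\{\sfd_A<t\})$.
\end{lemma}
\begin{proof}
Suppose that $W_\infty(\mu,\nu)\ge t$, and take $t_n\in(0,t)$ increasing to $t$. Lemma \ref{lma:strassen} gives nonempty compact sets $A_n\subset S$ with $\nu(A_n)>\mu(\{\sfd_{A_n}\le t_n\})$. The right-hand side is then less than one, so $\max_S\sfd_{A_n}>t_n$. Along a subsequence $A_n\to A$, and $A\in\mathcal A_t$. For $\eps>0$ and large $n$ we have
\[
 \nu(\{\sfd_A\le\eps\})\ge\nu(A_n)>\mu(\{\sfd_{A_n}\le t_n\})\ge\mu(\{\sfd_A\le t-\eps\}).
\]
Letting $\eps\downarrow0$ gives $\nu(A)\ge\mu(\{\sfd_A<t\})$.

Conversely, let $A$ be as in the statement and let $0\le s<t$. By connectedness the relatively open set $\{s<\sfd_A<t\}$ is nonempty, so it has positive measure. Hence $\nu(A)>\mu(\{\sfd_A\le s\})$, and $W_\infty(\mu,\nu)>s$ by Lemma \ref{lma:strassen}.
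\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
The inequality ``$\ge$'' in \eqref{eq:exact} follows from Lemmas \ref{lma:obstruction} and \ref{lma:tail}.

For the other inequality fix $A\in\mathcal A_t$. Let $T\colon S\to S$ be a Borel map which sends each point of $\{\sfd_A<t\}$ to a nearest point of $A$ and fixes all other points. Such a map exists by measurable selection. Put $\nu_A:=T_\sharp\mu$. Then $\nu_A(A)=\mu(\{\sfd_A<t\})$, so $W_\infty(\mu,\nu_A)\ge t$ by Lemma \ref{lma:obstruction}. Using the plan $({\rm id},T)_\sharp\mu$ and Lemma \ref{lma:tail}, we get
\begin{equation}\label{eq:nuA}
 W_\infty(\mu,\nu_A)=t\qquad\text{and}\qquad C_h(\mu,\nu_A)=\int_{\{\sfd_A<t\}}h(\sfd_A)\,\d\mu .
\end{equation}
This proves \eqref{eq:exact}.

If $h$ is left-continuous, then $h\chi_{[0,t)}$ is lower semicontinuous. By Fatou's lemma the integral in \eqref{eq:exact} is then lower semicontinuous on the compact family $\mathcal A_t$. It therefore has a minimizer $A$, and we take $\nu=\nu_A$.
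\end{proof}

\subsection{The best bound in terms of balls}

We first record some properties of $m$, $M$ and $M^*$. Suppose that $r_n\uparrow r$ and $x_n\to x$ in $S$. Each ball $B(x,r')$ with $r'<r$ is eventually contained in $B(x_n,r_n)$, so $\mu(B(x,r))\le\liminf_n\mu(B(x_n,r_n))$. By compactness, the infimum defining $m(r)$ is therefore attained and positive for $r>0$, and $m$ is left-continuous.

Multiplying all radii by a factor increasing to one, we see that $M$ and $M^*$ are left-continuous as well. They are nondecreasing, and the definitions give
\begin{equation}\label{eq:super}
 M(u+v)\ge M(u)+M(v),\qquad M^*(u+v)\ge M^*(u)+M(v),
\end{equation}
\begin{equation}\label{eq:order}
 m(u/2)\le M(u),\qquad \max\{m(u),M(u)\}\le M^*(u)\le m(u)+M(u).
\end{equation}
If $M^*(t)\le1$, then $M(t/k)\le1/k$ for all $k\in\N$, and so $m(0+)=M(0+)=M^*(0+)=0$. In this case $G_t$ is nonincreasing and right-continuous with $G_t(t-)=0$. The next lemma shows that $M^*(t)\le 1$ whenever $t\le D$.

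\begin{lemma}\label{lma:shell}
Let $g\colon S\to\R$ be $1$-Lipschitz and let $\min g\le a<b\le\max g$. Then
\[
 \mu(\{a<g<b\})\ge M(b-a),\qquad\mu(\{g>a\})\ge M^*(b-a),\qquad\mu(\{g<b\})\ge M^*(b-a).
\]
\end{lemma}
\begin{proof}
By connectedness each $c\in[a,b]$ equals $g(x)$ for some $x\in S$. Since $|g-c|<r$ on $B(x,r)\cap S$, we have $\mu(\{|g-c|<r\})\ge m(r)$. If $2\sum r_i\le b-a$, then $(a,b)$ contains disjoint open intervals of lengths $2r_i$. This gives the first inequality.

For $0\le r\le b-a$, the set $\{g>a\}$ contains the disjoint sets $\{g>b-r\}$ and $\{a<g<b-r\}$. Their measures are at least $m(r)$ and $M(b-a-r)$, respectively. This gives the second inequality. The third follows by replacing $g$ with $-g$.
\end{proof}

The extremal measures come from the following construction.

\begin{lemma}\label{lma:extremal}
Let $t>0$, and let $m\colon[0,\infty)\to[0,1]$ be any nondecreasing left-continuous function with $m(0)=0$ and $m(r)>0$ for $r>0$. Define $M$, $M^*$ and $G_t$ from $m$ as above, and assume that
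\begin{equation}\label{eq:admissible}
 m(c)+M^*(t-c)\le1\qquad\text{for all }c\in[0,t].
\end{equation}
Then there are $\tilde\mu,\tilde\nu\in\prob{[0,t]}$ such that $\tilde\mu(B(x,r))\ge m(r)$ for all $x\in[0,t]$ and $r>0$, $W_\infty(\tilde\mu,\tilde\nu)=t$, and $C_h(\tilde\mu,\tilde\nu)=\int_0^tG_t\,\d h$ for every $h$.
\end{lemma}
\begin{proof}
Put $b:=1-M^*(t)$, which is nonnegative by \eqref{eq:admissible}, and
\[
 H(s):=b+G_t(s)=\max\{b+M(t-s),\,M^*(t-s)\}\qquad\text{for }0\le s<t .
\]
Since $M(t)\le M^*(t)\le1$, we have $H(0)\le1$. Hence
\[
 \tilde\mu:=(1-H(0))\delta_0+\sigma_{G_t}+b\,\delta_t
\]
is a probability measure, and $\tilde\mu((s,t])=H(s)$ for $0\le s<t$.

Let $x\in[0,t]$, $r>0$ and $J:=B(x,r)\cap[0,t]$. If $J=[0,t]$, then $\tilde\mu(J)=1\ge m(r)$. Three cases remain.

If $J$ contains neither endpoint, then $J=(a,a+2r)$. For $c\in J$, \eqref{eq:super} gives
\[
 \tilde\mu(J)\ge H(a)-H(c)\ge M(c-a)\ge m((c-a)/2).
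\]
Letting $c\uparrow a+2r$ gives $\tilde\mu(J)\ge m(r)$.

If $J$ contains $t$ but not $0$, then $J=(a,t]$ with $t-a\ge r$. Thus $\tilde\mu(J)=H(a)\ge M^*(t-a)\ge m(r)$.

If $J$ contains $0$ but not $t$, then $[0,r)\subset J$ and $r\le t$. For $0\le c<r$, the definition of $M^*$ and \eqref{eq:admissible} give
\[
 \tilde\mu(J)\ge1-H(c)=\min\{M^*(t)-M(t-c),\ 1-M^*(t-c)\}\ge m(c).
\]
Letting $c\uparrow r$ gives $\tilde\mu(J)\ge m(r)$.

In particular $\supp\tilde\mu=[0,t]$. Now apply \eqref{eq:nuA} to $\tilde\mu$ and $A=\{0\}$. The resulting measure $\tilde\nu=(1-b)\delta_0+b\,\delta_t$ satisfies $W_\infty(\tilde\mu,\tilde\nu)=t$ and $C_h(\tilde\mu,\tilde\nu)=\int h\,\d\sigma_{G_t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:balls}]
Let $A\in\mathcal A_t$ be given by Lemma \ref{lma:obstruction}, and let $0\le s<t$. By Lemma \ref{lma:tail},
\[
 \lambda(\{\sfd>s\})\ge\mu(\{s<\sfd_A<t\})=\mu(\{\sfd_A>s\})+\mu(\{\sfd_A<t\})-1 .
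\]
We apply Lemma \ref{lma:shell} to $g=\sfd_A$, whose range contains $[0,t]$. It bounds the middle expression from below by $M(t-s)$, and the last one by $M^*(t-s)+M^*(t)-1$. This proves \eqref{eq:tails}. Then \eqref{eq:balls} follows from \eqref{eq:domination} and \eqref{eq:order}.

For the remaining claims choose $x_0,x_1\in S$ with $\sfd(x_0,x_1)=D$, and let $g=\sfd(x_0,\cdot)$. If $3t\le D$, then the disjoint sets $\{g<t\}$, $\{t<g<2t\}$ and $\{g>2t\}$ show that $2m(t)+M(t)\le1$. By \eqref{eq:order},
\[
 M^*(t-s)+M^*(t)-1\le M(t-s)+2m(t)+M(t)-1\le M(t-s),
\]
so $G_t(s)=M(t-s)$.

Finally, for any $t\le D$ and $c\in[0,t]$, the disjoint sets $\{g<c\}$ and $\{g>c\}$ have measures at least $m(c)$ and $M^*(t-c)$. Thus \eqref{eq:admissible} holds, and Lemma \ref{lma:extremal} provides $\tilde\mu$ and $\tilde\nu$.
\end{proof}

\begin{example}\label{ex:power}
Let $m(r)=\min\{cr^k,1\}$ with $k\ge1$, and suppose that $2ct^k\le1$. Since $r\mapsto r^k$ is superadditive, $M(u)=c(u/2)^k$ and $M^*(u)=cu^k$ for $u\le t$. Hence \eqref{eq:admissible} holds and $G_t(s)=2^{-k}c(t-s)^k$. As
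\[
 \int_0^t(t-s)^k\,p\,s^{p-1}\,\d s=\beta_{p,k}\,t^{p+k},
\]
the measures of Lemma \ref{lma:extremal} give equality in \eqref{eq:power}.
\end{example}

\subsection{General supports}

The formula of Theorem \ref{thm:exact} holds for every measure once the constraint on $W_\infty$ is made strict.

\begin{proposition}\label{prop:general}
Let $\mu\in\prob X$ be arbitrary, let $Y\supset S$ be closed and let $t>0$. Then
\[
 \inf\{C_h(\mu,\nu)\,:\,\nu\in\prob Y,\ W_\infty(\mu,\nu)>t\}=\inf_A\int_{\{\sfd_A\le t\}}h(\sfd_A)\,\d\mu,
\]
where $A$ runs over the nonempty compact subsets of $Y$ with $\mu(\{\sfd_A>t\})>0$.
\end{proposition}
\begin{proof}
If $W_\infty(\mu,\nu)>t$, then Lemma \ref{lma:strassen} gives a compact $A\subset Y$ with $\nu(A)>\mu(\{\sfd_A\le t\})$. This set is admissible, and Lemma \ref{lma:tail} gives ``$\ge$''.

Conversely, let $A$ be admissible. Choose $R$ such that $E:=\{t<\sfd_A\le R\}$ has positive measure, and let $\eta\in(0,1)$. Move all the mass of $\{\sfd_A\le t\}$, together with the measure $\eta\mu|_E$, to nearest points of $A$, and leave the rest in place. The resulting $\nu$ satisfies $\nu(A)>\mu(\{\sfd_A\le t\})$, so $W_\infty(\mu,\nu)>t$. The cost is at most $\int_{\{\sfd_A\le t\}}h(\sfd_A)\,\d\mu+\eta h(R)$, and we let $\eta\downarrow0$.
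\end{proof}

The same method improves \cite[Lemma 2.2]{JR}, where the assumption $\lambda(\{\sfd\ge r\})<m(r)/2$ yields the bound $17r+4\eps+\delta$. As in that paper, a set is called $\delta$-connected if any two of its points are joined by a finite chain in the set with steps of length at most $\delta$, and $0$-connected means connected.

\begin{proposition}\label{prop:delta}
Let $S$ be compact and $\delta$-connected, and let $\nu$ be concentrated on $\{\sfd_S\le\eps\}$, where $\delta,\eps\ge0$. If $\lambda(\{\sfd>s\})<m(r)$ for some $\lambda\in\Pi(\mu,\nu)$, $s\ge0$ and $r>0$, then
\[
 W_\infty(\mu,\nu)\le\max\{s,\eps\}+2r+\delta .
\]
\end{proposition}
\begin{proof}
Put $s':=\max\{s,\eps\}$ and $t:=s'+2r+\delta$, and suppose that $W_\infty(\mu,\nu)>t$. By Lemma \ref{lma:strassen} there is a compact $A\subset\{\sfd_S\le\eps\}$ with $\nu(A)>\mu(\{\sfd_A\le t\})$. On $S$ the function $\sfd_A$ takes a value at most $\eps$ and a value greater than $t$. Hence $\sfd_A(x)\in[s'+r,s'+r+\delta]$ for some $x\in S$. Then $B(x,r)\subset\{s<\sfd_A\le t\}$, and Lemma \ref{lma:tail} gives the contradiction $\lambda(\{\sfd>s\})\ge m(r)$.
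\end{proof}

\section{$L^\infty$ estimates under nonnegative curvature}\label{sec:curv}

In this section $S$ is again compact and connected. For $\alpha\in\prob S$ let $\Ent(\alpha):=\int\rho\log\rho\,\d\mu$ if $\alpha=\rho\mu$, and $\Ent(\alpha):=\infty$ if $\alpha$ is not absolutely continuous with respect to $\mu$. This functional is weakly lower semicontinuous. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
 \Ent(\alpha)\ge-\log\mu(E)\qquad\text{whenever }\alpha(E)=1 .
\end{equation}

\begin{definition}\label{def:C}
The measure $\mu$ satisfies \emph{condition} (C) if, for all $\mu_0,\mu_1\in\prob S$ with bounded densities with respect to $\mu$ and all $\tau\in(0,1)$, there is $\mu_\tau\in\prob S$ such that
\[
 W_\infty(\mu_0,\mu_\tau)\le\tau W_\infty(\mu_0,\mu_1),\qquad W_\infty(\mu_\tau,\mu_1)\le(1-\tau)W_\infty(\mu_0,\mu_1)
\]
and
\begin{equation}\label{eq:entconv}
 \Ent(\mu_\tau)\le(1-\tau)\Ent(\mu_0)+\tau\Ent(\mu_1).
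\end{equation}
\end{definition}

\begin{lemma}\label{lma:examples}
Condition {\rm(C)} holds in each of the following cases.
\begin{enumerate}[\rm(a)]
\item $\mu=e^{-V}\mathcal L^d|_\Omega$, where $\Omega\subset\R^d$ is a bounded convex domain and $V\colon\Omega\to\R$ is convex.
\item $(S,\sfd,\mu)$ is a compact non-branching $\CD(0,N)$ space with $1<N<\infty$. This includes closed connected Riemannian manifolds of nonnegative Ricci curvature with normalized volume.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases, for every $p\in(1,\infty)$ there is a $W_p$-geodesic $(\mu^p_\tau)_{\tau\in[0,1]}$ in $\prob S$ from $\mu_0$ to $\mu_1$ along which \eqref{eq:entconv} holds. In case (a) this is the convexity of the potential and internal energies along $W_p$-geodesics \cite[Propositions 9.3.2 and 9.3.9]{AGS}. In case (b) we use \cite[Theorem 1.1]{ACCMS}, by which a non-branching $\CD(0,N)$ space of mass one satisfies $\CD_p(0,N)$ for every $p>1$. This gives a $W_p$-geodesic of absolutely continuous measures along which the analogue of \eqref{eq:entconv} holds for the functionals $\int N'\rho\,(1-\rho^{-1/N'})\,\d\mu$, $N'\ge N$. These increase to $\Ent$ as $N'\to\infty$.

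Fix $\tau$, and let $\mu_\tau$ be a weak limit of $\mu_\tau^p$ along a sequence $p\to\infty$. By lower semicontinuity it satisfies \eqref{eq:entconv}. For $1\le q\le p$ we have
\[
 W_q(\mu_0,\mu^p_\tau)\le W_p(\mu_0,\mu^p_\tau)=\tau W_p(\mu_0,\mu_1)\le\tau W_\infty(\mu_0,\mu_1).
\]
Letting first $p\to\infty$ and then $q\to\infty$ gives $W_\infty(\mu_0,\mu_\tau)\le\tau W_\infty(\mu_0,\mu_1)$. The bound for $W_\infty(\mu_\tau,\mu_1)$ is obtained in the same way.
\end{proof}

\subsection{Separating sets}

Fix $r>0$. A pair $(A_1,A_2)$ of nonempty compact subsets of $S$ is called \emph{separated} if $\dist(A_1,A_2)\ge r$. It is called \emph{maximal} if it maximizes $\mu(A_1)+\mu(A_2)$ among separated pairs. Both notions are symmetric in the two sets.

For a Borel set $L\subset S$, a \emph{matching of $L$ into $A_2$} is a measure $\pi$ concentrated on $\{\sfd\le r\}$ whose first marginal is $\mu|_L$ and whose second marginal is $\rho\mu$ with $0\le\rho\le\chi_{A_2}$. We call $\rho$ the density of the matching.

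\begin{lemma}\label{lma:matching}
Let $(A_1,A_2)$ be a maximal pair, and let $L\subset S\setminus(A_1\cup A_2)$ be a Borel set with $\mu(L)\le\mu(A_2)$. Then there is a matching of $L$ into $A_2$.
\end{lemma}
\begin{proof}
By Lemma \ref{lma:strassen} and inner regularity, it suffices to prove that
\[
 \mu(F)\le\mu(A_2\cap\{\sfd_F<r\})
\]
for nonempty compact $F\subset L$. If $A_2\subset\{\sfd_F<r\}$, this follows from $\mu(L)\le\mu(A_2)$. Otherwise $(A_1\cup F,\ A_2\cap\{\sfd_F\ge r\})$ is a separated pair, and the inequality follows from maximality.
\end{proof}

The next lemma is the only place where curvature is used. It says that a thin layer around $A_1$, on its way to $A_2$, has to fit into the corresponding layer around $A_2$.

\begin{lemma}\label{lma:layers}
Assume condition {\rm(C)}. Let $(A_1,A_2)$ be a separated pair, and let $0<\eps<r$ satisfy $\mu(\{\sfd_{A_2}=\eps\})=0$. Put $L_i:=\{0<\sfd_{A_i}<\eps\}$. If there is a matching of $L_1$ into $A_2$ with density $\rho$, then $\mu(L_2)\ge\mu(L_1)$. The inequality is strict unless $\rho\in\{0,1\}$ $\mu$-almost everywhere.
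\end{lemma}
\begin{proof}
By connectedness $L_1$ is a nonempty relatively open set, so $\ell:=\mu(L_1)>0$. The probability measures $\mu_0:=\ell^{-1}\mu|_{L_1}$ and $\mu_1:=\ell^{-1}\rho\mu$ satisfy $W_\infty(\mu_0,\mu_1)\le r$. Let $\mu_\tau$ be given by condition (C) with $\tau=1-\eps/r$.

Since $W_\infty(\mu_0,\mu_\tau)\le r-\eps$, the measure $\mu_\tau$ is concentrated on $\{\sfd_{A_1}<r\}$, which is disjoint from $A_2$. Since $W_\infty(\mu_\tau,\mu_1)\le\eps$, it is also concentrated on $\{\sfd_{A_2}\le\eps\}$. Hence it is concentrated on $\{0<\sfd_{A_2}\le\eps\}$, a set of measure $\mu(L_2)$. Now \eqref{eq:jensen} and \eqref{eq:entconv} give
\[
 -\log\mu(L_2)\le\Ent(\mu_\tau)\le-\log\ell+\frac\tau\ell\int\rho\log\rho\,\d\mu .
\]
As $0\le\rho\le1$, the last integral is nonpositive. It vanishes only if $\rho\in\{0,1\}$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curv}]
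The separated pairs form a compact set for the Hausdorff distance, and it is nonempty by assumption. The function $A\mapsto\mu(A)$ is upper semicontinuous on compact sets. Hence the maximal pairs form a nonempty compact set, and among them we can choose $(A_1,A_2)$ with $\mu(A_1)$ as large as possible. It suffices to prove \eqref{eq:sep} for this pair.

If $\mu(A_2)=0$, take $x\in A_2$. The ball $B(x,r)$ does not meet $A_1$, so \eqref{eq:sep} holds. The case $\mu(A_1)=0$ is symmetric. We therefore assume that both sets have positive measure and derive a contradiction.

Let $L_i:=\{0<\sfd_{A_i}<\eps\}$, where $\eps\in(0,r)$ is chosen so that
\[
 \mu(L_1)<\mu(A_2),\qquad\mu(L_2)<\mu(A_1),\qquad\mu(\{\sfd_{A_1}=\eps\})=\mu(\{\sfd_{A_2}=\eps\})=0 .
\]
This is possible because $\mu(L_i)\to0$ as $\eps\downarrow0$. Both layers are disjoint from $A_1\cup A_2$. By Lemma \ref{lma:matching} there are matchings of $L_1$ into $A_2$ and of $L_2$ into $A_1$. Applying Lemma \ref{lma:layers} in both directions gives
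\[
 \mu(L_1)=\mu(L_2)=:\ell>0.
\]
By the last assertion of that lemma, the density of \emph{every} matching of $L_1$ into $A_2$ takes only the values $0$ and $1$ almost everywhere.

Fix one such matching $\pi$. Its density is $\chi_E$ for a Borel set $E\subset A_2$ with $\mu(E)=\ell$. We claim that
\begin{equation}\label{eq:saturated}
 \mu\big((A_2\setminus E)\cap\{\sfd_{L_1}<r\}\big)=0 .
\end{equation}
If not, there are a point $y$ in the support of $\mu|_{A_2\setminus E}$ and a point $x\in L_1$ with $\sfd(x,y)<r$. Using small balls around $x$ and $y$, we find Borel sets $U\subset L_1$ and $V\subset A_2\setminus E$ of positive measure such that $\sfd<r$ on $U\times V$. For $0<\eta<\min\{1,\mu(V)/\mu(U)\}$ the measure
\[
 \pi-\eta\,\pi|_{U\times S}+\frac{\eta}{\mu(V)}\,\mu|_U\otimes\mu|_V
\]
is again a matching of $L_1$ into $A_2$. Its density on $V$ equals $\eta\mu(U)/\mu(V)\in(0,1)$, which is impossible. This proves \eqref{eq:saturated}.

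Now consider the compact sets
\[
 A_1':=A_1\cup\overline{L_1},\qquad A_2':=A_2\cap\{\sfd_{L_1}\ge r\}.
\]
We have $\mu(A_1')\ge\mu(A_1)+\ell$. By \eqref{eq:saturated} we also have $\mu(A_2')\ge\mu(A_2)-\ell>0$, so $A_2'$ is nonempty. Moreover $\dist(A_1',A_2')\ge r$. Thus $(A_1',A_2')$ is a maximal pair with $\mu(A_1')>\mu(A_1)$, contrary to our choice. This proves \eqref{eq:sep}.

Finally let $A\in\mathcal A_t$ and $0\le s<t$. The sets $\{\sfd_A\le s\}$ and $\{\sfd_A\ge t\}$ are nonempty, compact and at distance at least $t-s$. By \eqref{eq:sep},
\[
 \mu(\{s<\sfd_A<t\})\ge m(t-s).
\]
Inequality \eqref{eq:curv} now follows from \eqref{eq:domination} and Theorem \ref{thm:exact}.
\end{proof}

\subsection{Sharpness and convex domains}

\begin{proposition}\label{prop:equality}
Under the assumptions of Theorem \ref{thm:curv}, equality holds in \eqref{eq:curv} in each of the following cases.
\begin{enumerate}[\rm(a)]
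\item $h=\chi_{(0,\infty)}$. In this case $\omega_\mu(t)=m(t)$.
\item There is $x\in S$ such that $\mu(B(x,r))=m(r)$ for all $r\le t$, and every point of $B(x,t)\cap S$ lies on a minimizing geodesic in $S$ of length $t$ starting at $x$.
\end{enumerate}
\end{proposition}
\begin{proof}
In case (a) the right-hand side of \eqref{eq:curv} is $m(t)$. Since $\omega_\mu\le1$, we may assume that $m(t)<1$. Choose $x\in S$ with $\mu(B(x,t))=m(t)$. Then $A:=S\setminus B(x,t)$ belongs to $\mathcal A_t$, and the integral in \eqref{eq:exact} is at most $m(t)$.

In case (b) the set $A:=S\setminus B(x,t)$ belongs to $\mathcal A_t$, and $\sfd_A=(t-\sfd(x,\cdot))^+$ on $S$. Thus $\mu(\{s<\sfd_A<t\})\le m(t-s)$ for $0\le s<t$. We conclude by \eqref{eq:domination} and Theorem \ref{thm:exact}.
\end{proof}

Case (b) applies to round spheres for all $t\le D$, and to flat tori for $t$ up to the injectivity radius.

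\begin{proof}[Proof of Corollary \ref{cor:convex}]
Let $h(s)=s^p$ and $v(r):=\min_{x\in\overline\Omega}|\Omega\cap B(x,r)|$. The measures $\mu$ and $\mu_\Omega$ have the same support, and $\mu\ge a|\Omega|\,\mu_\Omega$. By Theorem \ref{thm:exact}, Lemma \ref{lma:examples} and Theorem \ref{thm:curv},
\begin{equation}\label{eq:v}
 \omega_\mu(t)\ge a|\Omega|\,\omega_{\mu_\Omega}(t)\ge a\int_0^tv(t-s)\,p\,s^{p-1}\,\d s .
\end{equation}
For $x\in\overline\Omega$ and $0<r\le D$, convexity gives $x+\frac rD(\Omega-x)\subset\Omega\cap B(x,r)$. Hence $v(r)\ge(r/D)^d|\Omega|$, and \eqref{eq:convex} follows.

For the equality case let $\Omega=K\cap B(0,1)$, where $K$ is an open convex cone in which any two vectors form an angle of at most $\pi/3$. Then $D=1$. Take $\mu=\mu_\Omega$, $a=1/|\Omega|$ and $A=\overline\Omega\setminus B(0,t)$ with $0<t\le1$. On $\overline\Omega$ we have $\sfd_A(z)=(t-|z|)^+$. By \eqref{eq:nuA}, $W_\infty(\mu,\nu_A)=t$ and
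\[
 W_p^p(\mu,\nu_A)=\int_0^t(t-u)^p\,d\,u^{d-1}\,\d u=\beta_{p,d}\,t^{p+d}.
\]

It remains to prove \eqref{eq:asymp}. The functions
\[
 \varphi_r(x):=r^{-d}|\Omega\cap B(x,r)|=|r^{-1}(\Omega-x)\cap B(0,1)|
\]
are continuous on $\overline\Omega$, and they increase to $|K_x\cap B(0,1)|$ as $r\downarrow0$. Let $\theta:=\lim_{r\downarrow0}r^{-d}v(r)$. The compact sets $\{\varphi_r\le\theta\}$ are nonempty and nested, so they have a common point $x$. It follows that
\[
 \theta=|K_x\cap B(0,1)|=\min_{y\in\overline\Omega}|K_y\cap B(0,1)| .
\]
The lower bound in \eqref{eq:asymp} now follows from \eqref{eq:v} with $\mu=\mu_\Omega$ and $a=1/|\Omega|$.

For the upper bound take $A_t:=\overline\Omega\setminus B(x,t)$, which belongs to $\mathcal A_t$ for small $t$. If $w\in K_x$ and $0<|w|<1$, then $x+tw/|w|\in\Omega$ for all small $t$, and so $\sfd_{A_t}(x+tw)=t(1-|w|)$. After the substitution $z=x+tw$, the integrand below is bounded by one and vanishes outside $K_x\cap B(0,1)$. Dominated convergence gives
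\[
 t^{-p-d}\int_{\Omega\cap\{\sfd_{A_t}<t\}}\sfd_{A_t}^p\,\d z\longrightarrow\int_{K_x\cap B(0,1)}(1-|w|)^p\,\d w=\beta_{p,d}\,\theta\qquad\text{as }t\downarrow0 .
\]
Together with Theorem \ref{thm:exact} this completes the proof.
\end{proof}

\end{document}
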